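\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak g}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ad}{ad}
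\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[2]{\par\smallskip\noindent{\bf Step #1:} {\it #2.}}

\begin{document}

\title[Infinite cascades for the Yang--Mills equations]{Infinite cascades for the Yang--Mills equations on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B40, 35L71, 70S15, 70H11}

\begin{abstract}
We show that the Yang--Mills equations on $\R\times\T^3$ have unbounded Sobolev orbits for every compact gauge group with nonabelian Lie algebra. This settles, for these equations, Bourgain's problem of the existence of infinite energy cascades. The data are real analytic and arbitrarily small, and the growth cannot be removed by a change of gauge. If the semisimple rank is at least two, as for $SU(3)$, the gauge-invariant $H^\sigma$ norm of the curvature is comparable to $t^\sigma$ for all $t\geq1$ and all $\sigma>0$. For $SU(2)$ this rate is reached on a set of times of positive lower density. We obtain the same rate for the Maxwell--Klein--Gordon and abelian Higgs equations on every torus, and we prove that it is optimal on the circle for confining potentials. The solutions are spatially homogeneous, and they follow explicit self-similar profiles made of parabolic arcs.
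\end{abstract}

\keywords{Yang--Mills equations, Maxwell--Klein--Gordon equations, growth of Sobolev norms, adiabatic invariants, final-value problem}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Yang--Mills equations on the torus}

Let $G$ be a compact Lie group, and fix an $\mathrm{Ad}$-invariant scalar product on its Lie algebra $\g$. Let $\T:=\R/2\pi\Z$, and give $\R\times\T^3$ the Minkowski metric of signature $(-,+,+,+)$, with $x^0=t$. A connection $A_\alpha:\R\times\T^3\to\g$, $0\leq\alpha\leq3$, has the covariant derivatives $D_\alpha:=\pa_\alpha+[A_\alpha,\cdot\,]$. We study the Yang--Mills equations
\begin{equation}
\label{ym}
D^\alpha F_{\alpha\beta}=0,\qquad F_{\alpha\beta}:=\pa_\alpha A_\beta-\pa_\beta A_\alpha+[A_\alpha,A_\beta].
\end{equation}
Tori carry their Haar probability measure, and $|F|^2:=\sum_{\alpha<\beta}|F_{\alpha\beta}|^2$. The energy
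$$\En:=\frac12\|F(t)\|_{L^2}^2$$
is conserved. Smooth data which satisfy the Gauss constraint, that is, the equation \eqref{ym} with $\beta=0$, generate global smooth solutions. This is due to Eardley and Moncrief \cite{EM} on Minkowski space, and to Chru\'sciel and Shatah \cite{CS} on globally hyperbolic four-manifolds. Klainerman and Machedon \cite{KM} treated data of finite energy on $\R^3$.

The equations are invariant under the gauge transformations $A^g_\alpha:=gA_\alpha g^{-1}-(\pa_\alpha g)g^{-1}$, $F^g:=gFg^{-1}$, where $g:\R\times\T^3\to G$ is smooth. Ordinary Sobolev norms can be made to grow by a poor choice of $g$. We therefore use the gauge-invariant norms
\begin{equation}
\label{covnorm}
\|F(t)\|_{H^\sigma_A}:=\big\|\la D_A\ra^\sigma F(t)\big\|_{L^2},\qquad \la D_A\ra:=\Big(1-\sum_{a=1}^3D_a^2\Big)^{\frac12},\qquad\sigma\geq0,
\end{equation}
where the connection is evaluated at the time $t$, and the operator acts on each component of $F$. The norm \eqref{covnorm} corresponds to the regularity $H^{1+\sigma}$ of the connection. It is constant for $\sigma=0$. For $\sigma>0$, it detects the motion of the energy towards the large eigenvalues of $\la D_A\ra$, which play the role of high frequencies.

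\subsection{Unbounded Sobolev orbits}

In his list of problems on Hamiltonian equations, Bourgain \cite[p.~43]{Bo00} asked whether a solution on a compact domain can be unbounded in a Sobolev norm above the energy, and at which rate. His model case was the defocusing cubic Schr\"odinger equation on $\T^2$. We refer to such a solution as an {\it infinite cascade}.

Polynomial upper bounds go back to Bourgain \cite{Bo96} and Staffilani \cite{St}, and \cite{Bo96} also contains unbounded orbits for a wave equation with a modified Laplacian. For the cubic Schr\"odinger equation on $\T^2$, growth by an arbitrary finite factor was established in \cite{CKSTT,GK}. Unbounded orbits were then found for resonant models \cite{Ha}, on the waveguides $\R\times\T^d$ \cite{HPTV}, and for the cubic Szeg\H{o} equation \cite{GG}. Recently, Chen obtained exponential growth for the cubic half-wave equation on $\T$, in $H^s$ with $\frac12<s<\frac32$ \cite{Ch1}, and answered Bourgain's original question on $\T^2$ \cite{Ch2}. The note \cite{Ch3} announces a smooth solution on $\T^2$ whose $H^s$ norms tend to infinity and reach the optimal size $t^{s-1+o(1)}$ along a sequence of times.

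For classical Yang--Mills fields in a periodic box, a cascade to high frequencies is predicted by kinetic theory and observed in lattice simulations, with a typical frequency of order $t^{1/7}$; see Kurkela and Moore \cite{KuMo}. We know of no earlier proof that \eqref{ym}, or the Maxwell--Klein--Gordon system, has even one unbounded Sobolev orbit on a compact manifold.

\subsection{Homogeneous gauge fields}

The solutions of \eqref{ym} which do not depend on $x$ form a finite-dimensional Hamiltonian system, known as Yang--Mills mechanics. Its simplest subsystem has the Hamiltonian
\begin{equation}
\label{xy}
\frac12\big(\dot q^2+\dot y^2+q^2y^2\big).
\end{equation}
Its chaotic behavior was discovered by Matinyan, Savvidy and Ter-Arutyunyan-Savvidy \cite{MST} and by Chirikov and Shepelyansky \cite{ChSh}. The physical picture is classical. An orbit which enters the valley $y=0$ is pulled back by a force equal to the adiabatic invariant of the oscillator $y$, and this invariant jumps when the orbit returns to the origin. The description of such jumps by the Weber equation, including their dependence on the phase of the oscillator, is standard in cosmology \cite{KLS,KLLMMS}.

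We show that the successive phases can be chosen, for all times, so that the adiabatic invariant decays like $t^{-1}$. The excursions then have a length comparable to $t$. For \eqref{ym}, the variable $|q|$ is the frequency at which the energy of the oscillator is located.

\subsection{Statement of the results}

We begin with the special unitary groups.

\begin{theorem}[Infinite cascades at every energy]
\label{thmsu}
Let $G=SU(N)$ with $N\geq3$. For every $\En>0$, the equations \eqref{ym} have a real analytic solution on $\R\times\T^3$ of energy $\En$ such that, for every $\sigma>0$,
$$c_\sigma t^\sigma\leq\|F(t)\|_{H^\sigma_A}\leq C_\sigma t^\sigma,\qquad t\geq1,$$
with positive constants $c_\sigma$, $C_\sigma$ independent of $t$.
\end{theorem}

This is a special case of the next result, which covers all the groups for which \eqref{ym} is nonlinear. If $\g$ is abelian, \eqref{ym} is the Maxwell system, and all the norms \eqref{covnorm} are constant. By the semisimple rank of $\g$ we mean the rank of $[\g,\g]$.

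\begin{theorem}[Self-similar growth]
\label{thmmain}
Assume that $\g$ is not abelian. For every $\En>0$, there are $\lambda>1$ and a real analytic solution of \eqref{ym} on $\R\times\T^3$, of energy $\En$, such that the following holds.
\begin{enumerate}
\item {\rm (Data).} $A_0=0$, the connection does not depend on $x$, and
$$|A(0)|\leq C\En^{\frac14},\qquad|\pa_tA(0)|\leq C\En^{\frac12},$$
where $C$ only depends on $\g$ and on its scalar product.
\item {\rm (Growth).} For every $\sigma>0$,
\begin{equation}
\label{growth}
\|F(t)\|_{H^\sigma_A}=t^\sigma\big(\Phi_\sigma(t)+o(1)\big)\quad\mbox{as}\ \ t\to+\infty,
\end{equation}
where $\Phi_\sigma:(0,+\infty)\to[0,+\infty)$ is an explicit continuous function, with $\Phi_\sigma(\lambda t)=\Phi_\sigma(t)$.
\item {\rm (Positivity).} If the semisimple rank is at least two, $\Phi_\sigma$ has no zero. If it is one, the zeros of $\Phi_\sigma$ form a geometric progression.
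\end{enumerate}
\end{theorem}

In particular $\limsup t^{-\sigma}\|F(t)\|_{H^\sigma_A}>0$ in all cases. Letting $\En\to0$, we see that the trivial connection is Lyapunov unstable in every norm above the energy, even under perturbations which are small in an analytic norm. The growth is also visible in the ordinary Sobolev norms, whatever the gauge.

\begin{corollary}[Growth in every gauge]
\label{corgauge}
Let $A$ be the solution of Theorem \ref{thmmain}, and let $0<\sigma\leq1$. There is $c>0$ such that, for every smooth gauge transformation $g$,
$$\sum_{a=1}^3\|A^g_a(t)\|_{H^{1+\sigma}}+\|F^g(t)\|_{H^\sigma}\geq c\,t^\sigma\big(\Phi_\sigma(t)+o(1)\big),$$
where the term $o(1)$ does not depend on $g$.
\end{corollary}

The solutions with values in a copy of $\su(2)$ move all of their energy to high frequencies, and then bring it back.

\begin{theorem}[Complete transfer and return]
\label{thmtransfer}
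Assume that $\g$ is not abelian, and let $\En>0$. There are a global real analytic solution of \eqref{ym} of energy $\En$, a number $\gamma_0>0$, and sequences $t_j,t_j'\to+\infty$, with the following properties.
\begin{enumerate}
\item {\rm (Transfer).} For every $\eta>0$, $\big\|{\bf 1}_{\{|\la D_A\ra-\gamma_0t|>\eta t\}}F(t)\big\|_{L^2}\to0$ along $t=t_j'$.
\item {\rm (Return).} For every $\sigma>0$, $\|F(t_j)\|_{H^\sigma_A}^2\to2\En$.
\end{enumerate}
\end{theorem}

\noindent{\it Scalar electrodynamics}. An abelian gauge field produces the same cascade when it is coupled to a charged scalar field. Let $d\geq1$, and let $V:[0,+\infty)\to[0,+\infty)$ be smooth. For a real connection $A$ and a complex function $\phi$ on $\R\times\T^d$, put $D_\alpha:=\pa_\alpha+iA_\alpha$ and $F_{\alpha\beta}:=\pa_\alpha A_\beta-\pa_\beta A_\alpha$, and consider
\begin{equation}
\label{mkg}
D^\alpha D_\alpha\phi=V'(|\phi|^2)\phi,\qquad \pa^\alpha F_{\alpha\beta}=\Im(\overline\phi D_\beta\phi).
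\end{equation}
The choice $V(\rho)=m\rho$, $m\geq0$, gives the Maxwell--Klein--Gordon equations, and $V(\rho)=(\rho-1)^2$ gives the abelian Higgs model. With $\mathbf D\phi:=(D_0\phi,\dots,D_d\phi)$, the conserved energy is
$$\En:=\frac12\int_{\T^d}\big(|F|^2+|\mathbf D\phi|^2+V(|\phi|^2)\big).$$
The norm $\|\mathbf D\phi\|_{H^\sigma_A}$ is defined as in \eqref{covnorm}.

\begin{theorem}[Cascades and optimal rate in scalar electrodynamics]
\label{thmmkg}
\leavevmode
\begin{enumerate}
\item {\rm (Cascades).} Let $d\geq1$, $\En>\frac12V(0)$ and $\eps>0$. There is a global smooth solution of \eqref{mkg} of energy $\En$, independent of $x$, with $A_0=0$, $A(0)=0$ and $|\phi(0)|+|\pa_t\phi(0)|<\eps$, such that
$$\|\mathbf D\phi(t)\|_{H^\sigma_A}=t^\sigma\big(\Phi_\sigma(t)+o(1)\big)\quad\mbox{as}\ \ t\to+\infty,\qquad\sigma>0.$$
The functions $\Phi_\sigma$ have the same properties as in the rank one case of Theorem \ref{thmmain}.
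\item {\rm (Optimality).} Let $d=1$, and assume that $V(\rho)\to+\infty$ as $\rho\to+\infty$. Then every smooth solution of \eqref{mkg} on $\R\times\T$ satisfies $\|\mathbf D\phi(t)\|_{H^\sigma_A}=O\big((1+|t|)^\sigma\big)$ for all $\sigma>0$.
\end{enumerate}
\end{theorem}

\subsection{Comments on the results}
\leavevmode

\smallskip
\noindent 1. {\it High frequencies of a homogeneous field}. Take $A_1=q(t)$ and $\phi=y(t)$ in \eqref{mkg}. At a fixed time, let $K$ be the integer part of $q$. The gauge transformation $e^{iKx_1}$ replaces the pair $(q,y)$ by $(q-K,\,ye^{iKx_1})$. Thus, in the Coulomb gauge in which the connection is bounded, $\phi$ is a plane wave of frequency $K$. The norm \eqref{covnorm} records this frequency without any choice of gauge. The same holds for \eqref{ym}, where the charged fields are the components of $A$ in the root spaces.

\smallskip
\noindent 2. {\it Why the frequency oscillates}. The electric field $\dot q$ accelerates the wave. A wave of action $n$ and frequency $|q|$ has the energy $n|q|$, and $n$ is almost constant while $|q|$ is large. The wave must therefore come back to $q=0$ and lose some action before it can go further. One oscillator gives a norm which returns to a bounded value. Two oscillators which never return at the same time give a norm which tends to infinity. In $\su(3)$ the two oscillators are strongly coupled, and the existence of a suitable motion rests on the explicit computation of Lemma \ref{lemmaprofiles}.

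\smallskip
\noindent 3. {\it Scope}. The solutions can be placed on any flat torus of dimension at least three, and those with values in $\su(2)$ also on $\T^2$. They are special solutions, and we make no claim about generic data. We do not know whether the norms can tend to infinity along all times when $G=SU(2)$. The optimality of the rate $t^\sigma$ among all solutions is only proved in the setting of Theorem \ref{thmmkg}, item (2).

\subsection{Strategy of the proof}

The argument has four steps.

\step{1}{Reduction and profiles} All the equations reduce to one system \eqref{reduced}, for $r\in\{1,2\}$ slow variables $q_l$ and $r$ oscillators $y_l$ of frequency close to $|q_l|$. Averaging replaces the force exerted by $y_l$ with $-n_l\sgn q_l$, where $n_l$ is its action. We exhibit self-similar solutions of the averaged system in which $n_l$ jumps at the zeros of $q_l$; see Lemma \ref{lemmaprofiles}.

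\step{2}{Crossings} Near a zero of $q_l$, the oscillator $y_l$ follows the Weber equation. Its phase at the crossing determines the ratio of the outgoing and incoming actions, and every ratio in an explicit interval around $1$ is attained; see Lemma \ref{lemmaweber}.

\step{3}{One arc} At time $R$, two consecutive crossings are separated by a time of order $R$. On this interval the averaged system is accurate up to a relative error $O(R^{-1/4})$; see Proposition \ref{proparc}. The phase gained by an oscillator is, to the same relative accuracy, the area $\int|q_l|\,dt$, which is of order $R^2$.

\step{4}{The final-value problem} Step 3 gives no information on the phase modulo $2\pi$. We therefore prescribe the number of turns of the phase between two crossings, and we treat the outgoing actions as unknowns. After division by $R^2$, the matching of the phases becomes a nondegenerate equation for an area, with a small continuous error. We solve all the matching equations at once by the Schauder--Tychonoff theorem; see Proposition \ref{propshadow}.

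\smallskip

Prescribing a large number of turns is a familiar device in the theory of oscillatory motions \cite{Mo} and of the anti-integrable limit \cite{AA}. Solving from the final time around an explicit profile is the method used by Merle \cite{Me} for blow-up and by Chen \cite{Ch1} for cascades. Here it takes the form of a discrete Lyapunov--Perron formula.

Section \ref{sectionprofile} contains Step 1, Section \ref{sectionarc} contains Steps 2 and 3, and Section \ref{sectionfinal} contains Step 4 and the proofs of the existence results. The upper bound on the circle is proved in Section \ref{sectionupper}.

\medskip
\noindent{\bf Notations}. A dot is a time derivative, and $\la q\ra:=(1+q^2)^{1/2}$. The relations $X\lesssim Y$ and $X=O(Y)$ stand for $|X|\leq CY$, and $X\sim Y$ for $X\lesssim Y\lesssim X$. The constants may depend on the equation and on the profile, but not on the time or on the number of the crossing.

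\section{The reduced system and its self-similar profiles}
\label{sectionprofile}

We derive the ordinary differential system which is common to all our equations (Lemma \ref{lemmareduction}), and we construct explicit solutions of its averaged form (Lemma \ref{lemmaprofiles}).

\subsection{Homogeneous solutions}

Let $r\in\{1,2\}$ and $m\in\R$. Let $\Gamma$ be a positive definite symmetric $r\times r$ matrix with no zero entry. Let $w_l:\R^r\to\R$ be smooth functions with $w_l(0)=0$ and $\nabla w_l(0)=0$. The reduced system, for $q,p,y\in\R^r$, is
\begin{equation}
\label{reduced}
\dot q=\Gamma p,\qquad\dot p_l=-q_ly_l^2,\qquad\ddot y_l+\big(q_l^2+m+w_l(y)\big)y_l=0,\qquad1\leq l\leq r.
\end{equation}
In $\su(r+1)$, with the matrix units $E_{ab}$, we set
$$H_l:=\frac i2(E_{l,l}-E_{l+1,l+1}),\qquad X_l:=\frac i2(E_{l,l+1}+E_{l+1,l}),\qquad1\leq l\leq r.$$

\begin{lemma}[Reduction]
\label{lemmareduction}
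In each of the following cases, every solution of \eqref{reduced} is global, and it defines a solution of the indicated equation. The components of $A$ which are not listed are zero.
\begin{enumerate}
\item {\rm (Yang--Mills, $\su(2)$).} $r=1$, $\Gamma=1$, $m=0$, $w_1=0$, and $A_1=qH_1$, $A_2=yX_1$.
\item {\rm (Yang--Mills, $\su(3)$).} $r=2$, $m=0$, $w_1=\frac14y_2^2$, $w_2=\frac14y_1^2$, and
$$\Gamma=\begin{pmatrix}1&-\frac12\\-\frac12&1\end{pmatrix},\qquad A_1=Q_1H_1+Q_2H_2,\quad A_2=y_1X_1,\quad A_3=y_2X_2,\qquad Q:=\Gamma^{-1}q.$$
\item {\rm (Scalar electrodynamics).} $r=1$, $\Gamma=1$, $m=V'(0)$, $w_1=V'(y^2)-V'(0)$, and $A_1=q$, $\phi=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A_0=0$ and $A_a=A_a(t)$, the equations \eqref{ym} become
\begin{equation}
\label{mechanics}
\ddot A_b=\sum_{a=1}^3(\ad A_a)^2A_b,\quad1\leq b\leq3,\qquad\sum_{a=1}^3[A_a,\dot A_a]=0.
\end{equation}
In cases (1) and (2), each $A_a$ commutes with $\dot A_a$, so that the constraint holds. The difference of the diagonal entries $l$ and $l+1$ of $A_1$ is $iq_l$. Hence $A_1-q_lH_l$ commutes with $X_l$, and matrix multiplication gives
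\begin{equation}
\label{brackets}
(\ad A_1)^2X_l=-q_l^2X_l,\qquad(\ad X_l)^2A_1=-q_lH_l,\qquad(\ad X_l)^2X_{l'}=-\frac14X_{l'}\quad(l\neq l').
\end{equation}
Since $\dot A_1=\sum_lp_lH_l$, this turns \eqref{mechanics} into \eqref{reduced}. In case (3), the nontrivial equations in \eqref{mkg} are $-\ddot y-q^2y=V'(y^2)y$ and $-\ddot q=qy^2$. In all cases the conserved energy bounds $p$ and $\dot y$, so that the solutions are global.
\end{proof}

\subsection{The profiles}

The jumps of the action which can occur at a crossing with speed $v>0$ are governed by the number
\begin{equation}
\label{defkappa}
\kappa(v):=\sqrt{1+e^{-\pi m/v}}-e^{-\pi m/(2v)}\in(0,1).
\end{equation}
For $m=0$, we have $\kappa^2=3-2\sqrt2$ and $\kappa^{-2}=3+2\sqrt2$, whatever the speed.

\begin{definition}
\label{defprofile}
A {\it profile} is a $\mathcal C^1$ function $q^*:(0,+\infty)\to\R^r$ with $q^*(\lambda t)=\lambda q^*(t)$ for some $\lambda>1$, which satisfies the conditions below. In these conditions, $p^*:=\Gamma^{-1}\dot q^*$, and there are an integer $P\geq1$, a strictly increasing sequence $(\tau_j)_{j\in\Z}$ of positive numbers with $\tau_{j+P}=\lambda\tau_j$, and a $P$-periodic surjection $\iota:\Z\to\{1,\dots,r\}$.
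\begin{enumerate}
\item[(P1)] The zeros of $q_l^*$ are the times $\tau_j$ with $\iota(j)=l$, and $v_j:=|\dot q^*_{\iota(j)}(\tau_j)|>0$.
\item[(P2)] On $(\tau_j,\tau_{j+1})$, we have $\dot p^*_l=-n_{j,l}^*\sgn q^*_l$ with constants $n^*_{j,l}>0$. If $l\neq\iota(j)$, then $n^*_{j,l}=n^*_{j-1,l}$.
\item[(P3)] The ratio $\rho_j:=n^*_{j,\iota(j)}/n^*_{j-1,\iota(j)}$ satisfies $\kappa(v_j)^2<\rho_j<\kappa(v_j)^{-2}$.
\end{enumerate}
\end{definition}

The energy of the $l$-th oscillator along a profile is
\begin{equation}
\label{defe}
e_l^*(t):=n^*_{j,l}|q_l^*(t)|,\qquad\tau_j\leq t\leq\tau_{j+1}.
\end{equation}
It is continuous by (P1) and (P2). By self-similarity, $n^*_{j+P}=\lambda^{-1}n^*_j$, and the functions $q^*/t$, $p^*$ and $e^*_l$ are invariant under $t\mapsto\lambda t$. They are Lipschitz functions of $\log t$.

\begin{lemma}[Explicit profiles]
\label{lemmaprofiles}
\leavevmode
\begin{enumerate}
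\item {\rm (One oscillator).} Let $r=1$, $\Gamma=1$, $v>0$ and $1<\mu<\kappa(v)^{-2}$. There is a profile with $\tau_j=\mu^j$, $\lambda=\mu^2$ and $\frac12(p^*)^2+e^*=\frac12v^2$. At the midpoints $t=\frac12(\tau_j+\tau_{j+1})$, it satisfies $p^*=0$ and $|q^*|=\frac{v(\mu-1)}{2(\mu+1)}t$.
\item {\rm (Two coupled oscillators).} In case {\rm (2)} of Lemma \ref{lemmareduction}, there is a profile with $\tau_j=(\frac54)^j$ and $P=4$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{1}{Parabolic waves} Given an increasing sequence of knots $(s_k)_{k\in\Z}$, define
$$U(t):=(-1)^k\,\frac{(t-s_k)(s_{k+1}-t)}{s_{k+1}-s_k},\qquad s_k\leq t\leq s_{k+1}.$$
This function is $\mathcal C^1$, with $\dot U(s_k)=(-1)^k$, and
\begin{equation}
\label{wave}
\ddot U=-\frac{2}{s_{k+1}-s_k}\sgn U\quad\mbox{on}\ \ (s_k,s_{k+1}).
\end{equation}
For item (1), we take $s_k=\mu^k$ and $q^*=vU$. Then $v_j=v$ and $\rho_j=\mu^{-1}$, and the stated identities follow from the formula for $U$.

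\step{2}{Two waves} Let $\mu:=\frac54$. Let $U_1$ be the wave with the knots $\mu^j$, $j\equiv0,1\pmod4$, which is negative on $(1,\mu)$ and positive on $(\mu,\mu^4)$. Let $U_2(t):=\mu^2U_1(t/\mu^2)$, whose knots are the other powers of $\mu$. We set
$$\gamma:=\frac{\mu^2-1}{\mu^2+\mu+1},\qquad Q_l^*(t):=\gamma t+U_l(t),\qquad q^*:=\Gamma Q^*.$$
Then $q^*(\mu^4t)=\mu^4q^*(t)$, $\dot p_l^*=\ddot U_l$, and
$$q_1^*=U_1+\frac12(\gamma t-U_2),\qquad q_2^*(t)=\mu^2q_1^*(t/\mu^2).$$
We determine the sign of $q_1^*$ on $[\mu^{-1},\mu^3]$, which is a full period. On $[\mu^{-1},\mu^2]$, the function $U_2$ is a single nonnegative arc. Since $\gamma(\mu^2-\mu^{-1})=\mu^2-\mu-1+\mu^{-1}$, we find there
$$\gamma t-U_2(t)=\gamma t+\frac{(t-\mu^{-1})(t-\mu^2)}{\mu^2-\mu^{-1}}=\frac{(t-1)(t-\mu)}{\mu^2-\mu^{-1}}.$$
On $[\mu^2,\mu^3]$, we have $U_2\leq0$, hence $\gamma t-U_2>0$. Thus $\gamma t-U_2$ and $U_1$ have the same sign everywhere, and their zeros are simple. It follows that $\sgn q_l^*=\sgn U_l$ for $l=1,2$, and that the zeros of $q^*_l$ are simple. With \eqref{wave}, this proves (P1) and (P2), where $\iota(j)=1$ for $j\equiv0,1\pmod 4$ and $\iota(j)=2$ otherwise. By \eqref{wave}, the ratios $\rho_j$ take the two values
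$$\frac{\mu-1}{\mu^4-\mu}=\frac{64}{305},\qquad\frac{\mu^4-\mu}{\mu^5-\mu^4}=\frac{244}{125}.$$
Both belong to $(\frac15,5)\subset(3-2\sqrt2,3+2\sqrt2)$, which proves (P3).
\end{proof}

\section{The flow between two crossings}
\label{sectionarc}

We first study one oscillator with a slowly varying frequency (Lemma \ref{lemmapolar}) and its passage through $q=0$ (Lemma \ref{lemmaweber}). We then compare \eqref{reduced} with the averaged system on one arc of a profile (Proposition \ref{proparc}).

\subsection{Action and phase}

Given real functions $q$ and $y$ with $(y,\dot y)\neq0$, we define the regularized frequency $\omega$, the action $J>0$ and a continuous phase $\theta\in\R$ by
\begin{equation}
\label{polar}
\omega:=\la q\ra,\qquad y=\sqrt{2J/\omega}\,\sin\theta,\qquad\dot y=\sqrt{2J\omega}\,\cos\theta.
\end{equation}

\begin{lemma}[Adiabatic estimates]
\label{lemmapolar}
Let $y$ be a nonzero solution of $\ddot y+(\omega^2+b)y=0$ on $[t_1,t_2]$, where $|\dot q|+|\ddot q|+|b|+|\dot b|\leq C_0$. With constants which only depend on $C_0$, the following holds.
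\begin{enumerate}
\item {\rm (Phase).} $|\dot\theta-\omega|\lesssim\omega^{-1}$, and $\big|\int_{t_1}^{t_2}e^{2i\theta}dt\big|\lesssim1+\int_{t_1}^{t_2}\omega^{-2}dt$.
\item {\rm (Action).} $\big|\log J(t_2)-\log J(t_1)\big|\lesssim\omega(t_1)^{-2}+\omega(t_2)^{-2}+\int_{t_1}^{t_2}\omega^{-2}dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\dot\omega$ and $\ddot\omega$ are bounded. Differentiating \eqref{polar} gives
$$\dot\theta=\omega+\frac{\dot\omega}{2\omega}\sin2\theta+\frac b\omega\sin^2\theta,\qquad\frac{\dot J}J=-\Re\Big(\frac{\dot\omega-ib}{\omega}\,e^{2i\theta}\Big).$$
The first identity gives the bound on $\dot\theta-\omega$, and hence $e^{2i\theta}=\frac1{2i\omega}\frac d{dt}e^{2i\theta}+O(\omega^{-2})$. Integrating by parts, we obtain for every $\mathcal C^1$ function $f$
$$\Big|\int_{t_1}^{t_2}fe^{2i\theta}dt\Big|\lesssim\frac{|f(t_1)|}{\omega(t_1)}+\frac{|f(t_2)|}{\omega(t_2)}+\int_{t_1}^{t_2}\Big(\frac{|\dot f|}{\omega}+\frac{|f|}{\omega^2}\Big)dt.$$
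We apply this to $f=1$, and to $f=(\dot\omega-ib)/\omega$, for which $|f|+|\dot f|\lesssim\omega^{-1}$.
\end{proof}

\subsection{The passage through zero}

The model for a crossing with speed $v>0$ is the Weber equation
\begin{equation}
\label{weber}
\ddot y+(v^2t^2+m)y=0,
\end{equation}
for which we use \eqref{polar} with $q=vt$. We need one classical fact \cite[\S12.14]{DLMF}. For $a\in\R$, the equation $W''+(\frac14x^2-a)W=0$ has a real solution $W(a,x)$ such that, as $x\to+\infty$,
\begin{equation}
\label{dlmf}
W(a,x)=\sqrt{\frac{2k}x}\,\big(\cos\psi(x)+o(1)\big),\qquad W(a,-x)=\sqrt{\frac2{kx}}\,\big(\sin\psi(x)+o(1)\big).
\end{equation}
Here $k=\sqrt{1+e^{2\pi a}}-e^{\pi a}$, and $\psi(x)-\frac14x^2+a\log x$ is a real constant.

\begin{lemma}[Crossing]
\label{lemmaweber}
The following holds, with estimates which are uniform for $v$ in compact subsets of $(0,+\infty)$.
\begin{enumerate}
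\item {\rm (Scattering).} There are positive continuous functions $L_\pm(\theta,v)$, $2\pi$-periodic in $\theta$, such that every nonzero solution of \eqref{weber} satisfies
$$J(\pm t)=J(0)L_\pm(\theta(0),v)\big(1+O(\la t\ra^{-1})\big),\qquad t\geq0.$$
\item {\rm (Choice of the phase).} If $\kappa(v_*)^2<\rho_*<\kappa(v_*)^{-2}$, there is a continuous real function $\Theta$ on a neighborhood of $(\rho_*,v_*)$ such that
$$L_+\big(\Theta(\rho,v),v\big)=\rho\,L_-\big(\Theta(\rho,v),v\big).$$
\item {\rm (Stability).} Let $R$ be large, and let $\ell:=R^{1/4}$. Let $y$ be a nonzero solution of the equation $\ddot y+(q^2+m+w)y=0$ between the times $0$ and $\pm\ell$, where $q(0)=0$, $|\dot q(0)|=v$ and $|\ddot q|+|w|\lesssim R^{-1}$. Then
$$J(\pm\ell)=J(0)L_\pm(\theta(0),v)\big(1+O(R^{-1/4})\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
\step{1}{Scattering} By Lemma \ref{lemmapolar}, item (2), with $b=m-1$, we have
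$$|\log J(\pm t_2)-\log J(\pm t_1)|\lesssim\la t_1\ra^{-1},\qquad0\leq t_1\leq t_2.$$
Hence $\log\big(J(\pm t)/J(0)\big)$ converges as $t\to+\infty$, locally uniformly in $(\theta(0),v)$. This proves item (1).

\step{2}{Choice of the phase} The limits $I_\pm:=J(\pm\infty)$ are quadratic forms in $(y(0),\dot y(0))$, as limits of quadratic forms. Since $\theta(t)\to\pm\infty$ as $t\to\pm\infty$, we have $I_\pm=\limsup_{t\to\pm\infty}\frac12\omega y^2$. The function $y(t)=W(-\frac m{2v},\sqrt{2v}\,t)$ solves \eqref{weber}, and $I_+/I_-=\kappa(v)^2$ for this solution, by \eqref{dlmf} and \eqref{defkappa}. For the solution $y(-t)$, the ratio is $\kappa(v)^{-2}$. Therefore the form $I_+-\rho I_-$ takes both signs when $(\rho,v)$ is close to $(\rho_*,v_*)$. In other words,
$$L_+(\theta,v)-\rho L_-(\theta,v)=c_1+\Re\big(c_2e^{2i\theta}\big),\qquad|c_1|<|c_2|,$$
where $c_1\in\R$ and $c_2\in\C$ depend continuously on $(\rho,v)$. We take $2\Theta:=\arccos(-c_1/|c_2|)-\arg c_2$, with a local branch of the argument.

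\step{3}{Stability} Let $Y=(Y_1,Y_2)$ be the solutions of \eqref{weber} with the data $(1,0)$ and $(0,1)$ at $t=0$. By item (1), $|Y|^2\lesssim\la t\ra^{-1}$ and $|\dot Y|^2\lesssim\la t\ra$. Define $c(t)\in\R^2$ by $y=c\cdot Y$ and $\dot y=c\cdot\dot Y$, so that $|c(0)|^2=2J(0)$. Since $|q|=v|t|+O(t^2/R)$, the variation of constants gives
$$|\dot c|\leq|q^2-v^2t^2+w|\,|Y|^2|c|\lesssim R^{-1}\la t\ra^2|c|.$$
By the Gronwall lemma, $|c(\pm\ell)-c(0)|\lesssim R^{-1}\ell^3|c(0)|=R^{-1/4}|c(0)|$. Moreover, $\omega(\pm\ell)=\la v\ell\ra(1+O(\ell/R))$. Hence $J(\pm\ell)$ differs by $O(R^{-1/4})J(0)$ from the action of the solution $c(0)\cdot Y$ of \eqref{weber} at the same time. Item (1) concludes the proof.
\end{proof}

\subsection{Rescaled coordinates and the averaged map}
\label{subsectioncoordinates}

From now on, a profile is fixed. We describe a crossing by a vector $(t,q,p,n,S)\in\R\times(\R^r)^4$, where $n$ lists the incoming actions and $S$ the phases, and by the outgoing action of the oscillator which crosses. The natural dilations are
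$$\Delta_R(t,q,p,n,S):=(Rt,\,Rq,\,p,\,R^{-1}n,\,R^2S).$$
At the $j$-th crossing, we write this vector as $\Delta_{\tau_j}z$ and the outgoing action as $u/\tau_j$. The rescaled coordinates are thus
$$\mathsf x=(z,u)\in\mathcal Z_j\times\R,\qquad\mathcal Z_j:=\big\{z=(\hat t,\hat q,p,\nu,s):\ \hat q_{\iota(j)}=0,\ s_{\iota(j)}=0\big\}.$$
The profile has the coordinates $\mathsf x_j^*=(z_j^*,u_j^*)$ given by
$$\Delta_{\tau_j}z_j^*=\big(\tau_j,\,q^*(\tau_j),\,p^*(\tau_j),\,n^*_{j-1},\,S^*_j\big),\qquad u_j^*=\tau_jn^*_{j,\iota(j)}.$$
Here $S^*_{j,l}$ is the integral of $|q^*_l|$ between its largest zero in $(0,\tau_j]$ and $\tau_j$. The sequence $\mathsf x_j^*$ is $P$-periodic. We let $\mathcal B_j\subset\mathcal Z_j\times\R$ be the closed ball with center $\mathsf x_j^*$ and with a small radius independent of $j$.

Fix $j$. We write $k:=\iota(j)$ and $k':=\iota(j+1)$; these indices may be equal. Let $\varsigma_l$ be the sign of $q_l^*$ on $(\tau_j,\tau_{j+1})$, and let $\xi^*:=\tau_{j+1}/\tau_j-1$. For $\mathsf x\in\mathcal B_j$, let $\nu^+$ be the vector $\nu$ with its $k$-th entry replaced by $u$. We define the polynomials $\bar q(\xi)$, $\bar p(\xi)$ by
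\begin{equation}
\label{averaged}
\bar q'=\Gamma\bar p,\qquad\bar p_l'=-\varsigma_l\nu_l^+,\qquad\bar q(0)=\hat q,\qquad\bar p(0)=p.
\end{equation}
For $\mathsf x=\mathsf x_j^*$, the condition (P2) gives
\begin{equation}
\label{onprofile}
\bar q(\xi)=\tau_j^{-1}q^*\big(\tau_j(1+\xi)\big),\qquad0\leq\xi\leq\xi^*.
\end{equation}
By (P1), $\xi^*$ is then a simple zero of $\bar q_{k'}$. It continues to a zero $\bar\xi$ which depends smoothly on $\mathsf x\in\mathcal B_j$. The averaged system predicts, at the next crossing, the rescaled vector
\begin{equation}
\label{outaveraged}
\Delta_{\tau_j/\tau_{j+1}}\big(\hat t+\bar\xi,\,\bar q(\bar\xi),\,\bar p(\bar\xi),\,\nu^+,\,\bar s\big),\qquad\bar s_l:=s_l+\int_0^{\bar\xi}\varsigma_l\bar q_l\,d\xi.
\end{equation}
We denote by $\Sigma_j(\mathsf x)\in\R$ the $k'$-th phase entry of \eqref{outaveraged}, and by $\Psi_j(\mathsf x)\in\mathcal Z_{j+1}$ the vector obtained by replacing this entry by zero.

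\begin{lemma}[The averaged map]
\label{lemmaaveraged}
The maps $\Psi_j$ and $\Sigma_j$ are smooth, and they are $P$-periodic in $j$. Moreover,
$$\Psi_j(\mathsf x_j^*)=z_{j+1}^*,\qquad\pa_u\Sigma_j(\mathsf x_j^*)\neq0.$$
\end{lemma}

\begin{proof}
Only the last assertion does not follow directly from the definitions and from \eqref{onprofile}. By \eqref{averaged}, $\pa_u\bar q_{k'}(\xi)=-\frac12\varsigma_k\Gamma_{k'k}\xi^2$. The variation of $\bar\xi$ does not contribute to $\pa_u\bar s_{k'}$, because $\bar q_{k'}(\bar\xi)=0$. Hence $\pa_u\bar s_{k'}=-\frac16\varsigma_k\varsigma_{k'}\Gamma_{k'k}\bar\xi^{\,3}$, and $\Gamma$ has no zero entry.
\end{proof}

\subsection{The exact map}

We use the variables $(\omega_l,J_l,\theta_l)$ of \eqref{polar} for each pair $(q_l,y_l)$. Let $\Theta_j$ be the function given by Lemma \ref{lemmaweber}, item (2), near $(\rho_j,v_j)$; it exists by (P3), and we choose it $P$-periodic in $j$. For $\mathsf x\in\mathcal B_j$, put
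$$v:=|(\Gamma p)_k|,\qquad\vartheta_j(\mathsf x):=\Theta_j(u/\nu_k,v).$$
The {\it state associated with} $\mathsf x$ consists of the time $\tau_j\hat t$, the values $q=\tau_j\hat q$ and $p$, and
\begin{equation}
\label{state}
\theta_k=\vartheta_j(\mathsf x),\quad J_k=\frac{\nu_k}{\tau_jL_-(\theta_k,v)},\qquad\qquad\theta_l=\tau_j^2s_l,\quad J_l=\frac{\nu_l}{\tau_j}\quad(l\neq k).
\end{equation}
By the choice of $\Theta_j$, this state satisfies
\begin{equation}
\label{outgoing}
J_kL_+(\theta_k,v)=u/\tau_j.
\end{equation}

We solve \eqref{reduced} from this state. Since $y_l$ solves a linear equation, $J_l$ never vanishes, and the phases $\theta_l\in\R$ are defined by continuity. In this subsection, $t$ denotes the time elapsed since $\tau_j\hat t$. Let $T$ be the first positive zero of $q_{k'}$, whose existence is proved below. The exact counterpart of \eqref{outaveraged} is
\begin{equation}
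\label{outexact}
\Delta_{1/\tau_{j+1}}\big(\tau_j\hat t+T,\,q(T),\,p(T),\,\tilde n,\,\theta(T)\big),
\end{equation}
where
$$\tilde n_{k'}:=J_{k'}(T)L_-\big(\theta_{k'}(T),|\dot q_{k'}(T)|\big),\qquad\tilde n_l:=J_l(T)\quad(l\neq k').$$
We split \eqref{outexact} into $\tilde\Sigma_j(\mathsf x)\in\R$ and $\tilde\Psi_j(\mathsf x)\in\mathcal Z_{j+1}$ in the same way as before.

\begin{proposition}[One arc]
\label{proparc}
Let the radius of the balls $\mathcal B_j$ be small enough. For all large $j$, with $R:=\tau_j$, the following holds uniformly for $\mathsf x\in\mathcal B_j$.
\begin{enumerate}
\item {\rm (Trajectory).} The time $T$ exists, and $T/R=\bar\xi+O(R^{-1/4})$. For $0\leq t\leq T$, we have $J_l(t)\sim R^{-1}$ and
\begin{equation}
\label{trajectory}
\Big|\frac{q(t)}R-\bar q\Big(\frac tR\Big)\Big|+\Big|p(t)-\bar p\Big(\frac tR\Big)\Big|+\sum_l\Big|\omega_l(t)J_l(t)-\nu_l^+\Big|\bar q_l\Big(\frac tR\Big)\Big|\Big|\lesssim R^{-1/4}.
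\end{equation}
\item {\rm (Maps).} The maps $\tilde\Psi_j$ and $\tilde\Sigma_j$ are continuous on $\mathcal B_j$, and
$$|\tilde\Psi_j-\Psi_j|+|\tilde\Sigma_j-\Sigma_j|\lesssim R^{-1/4}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
We write $n_l:=\nu_l^+/R\sim R^{-1}$ and $\ell:=R^{1/4}$.

\step{1}{The bootstrap} By (P1) and \eqref{onprofile}, we can choose $\eta\in(0,\xi^*/3)$, then $c>0$, and then the radius of $\mathcal B_j$, so that $|\bar\xi-\xi^*|\leq\eta/2$ and
\begin{equation}
\label{geometry}
\begin{aligned}
\varsigma_k\bar q_k'&\geq2c&&\mbox{on }[0,\eta],\\
-\varsigma_{k'}\bar q_{k'}'&\geq2c&&\mbox{on }[\xi^*-\eta,\xi^*+\eta],\\
\varsigma_l\bar q_l(\xi)&\geq2c&&\mbox{for all the other pairs $(l,\xi)$ with }0\leq\xi\leq\xi^*+\eta.
\end{aligned}
\end{equation}
By periodicity, these choices can be made independent of $j$. For the moment, let $T$ be the supremum of the times $T'\leq R(\xi^*+\eta)$ such that the solution exists on $[0,T')$ and satisfies
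\begin{equation}
\label{bootstrap}
|p(t)-\bar p(t/R)|\leq R^{-1/5},\qquad\max_lJ_l(t)\leq R^{-1/2},\qquad\varsigma_{k'}q_{k'}(t)>0,\qquad0<t<T'.
\end{equation}
For large $R$, we have $T>0$ by \eqref{state} and \eqref{geometry}. The solution is bounded on $[0,T)$, so that it extends beyond $T$.

On $[0,T]$, we have $q(t)/R=\bar q(t/R)+O(R^{-1/5})$ and $\dot q(t)=\bar q'(t/R)+O(R^{-1/5})$. Hence $q/R$ and $\dot q$ satisfy \eqref{geometry} with $c$ in place of $2c$. In particular, $\varsigma_lq_l>0$ on $(0,T)$ for all $l$. Let $d_l(t)$ be the minimum of the following numbers: $R$; the number $t$, if $l=k$; and the number $T-t$, if $l=k'$. Since $q_k(0)=0$ and $\varsigma_{k'}q_{k'}(T)\geq0$, we obtain
\begin{equation}
\label{distance}
\omega_l\gtrsim1+d_l,\qquad\int_0^T\frac{dt}{(1+d_l)^2}\lesssim1,\qquad\int_0^T\frac{dt}{1+d_l}\lesssim\log R.
\end{equation}

\step{2}{The actions} By \eqref{bootstrap} and $\omega_l\lesssim R$, we have $|y|\lesssim R^{-1/4}$ and $|\dot y|\lesssim R^{1/4}$. Since $\nabla w_l(0)=0$, the function $b=m-1+w_l(y)$ and its time derivative are bounded. So are $\dot q$ and $\ddot q$, because $|\dot p_l|\leq2J_l$. Thus Lemma \ref{lemmapolar} applies, and \eqref{distance} gives
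\begin{equation}
\label{adiabatic}
\Big|\log\frac{J_l(t_2)}{J_l(t_1)}\Big|\lesssim\frac1{1+d_l(t_1)}+\frac1{1+d_l(t_2)},\qquad t_1,t_2\in[0,T].
\end{equation}
In particular, $J_l\sim R^{-1}$ and $|\dot p|+|\ddot q|+|w_l(y)|\lesssim R^{-1}$ on $[0,T]$. It follows that $|p(t)-\bar p(t/R)|\lesssim t/R$. With \eqref{geometry}, this shows that none of the conditions \eqref{bootstrap} can fail before the time $R^{1/2}$, so that $T\geq R^{1/2}$.

For $l\neq k$, we have $J_l(0)=n_l$ and $d_l(0)\geq R^{1/2}$. For $l=k$, Lemma \ref{lemmaweber}, item (3), and \eqref{outgoing} give $J_k(\ell)=n_k(1+O(R^{-1/4}))$, and $d_k(\ell)=\ell$. In both cases, \eqref{adiabatic} yields
\begin{equation}
\label{actions}
J_l(t)=n_l\Big(1+O\Big(R^{-1/4}+\frac1{1+d_l(t)}\Big)\Big),\qquad0\leq t\leq T.
\end{equation}

\step{3}{The slow variables} By \eqref{reduced}, \eqref{polar} and \eqref{actions}, and since $q_l/\omega_l=\varsigma_l+O(\omega_l^{-2})$,
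$$\dot p_l=-\frac{q_l}{\omega_l}J_l(1-\cos2\theta_l)=-\varsigma_ln_l+\varsigma_ln_l\cos2\theta_l+O\Big(R^{-5/4}+\frac{R^{-1}}{1+d_l}\Big).$$
By Lemma \ref{lemmapolar}, item (1), and \eqref{distance}, the integral of $\cos2\theta_l$ over any subinterval of $[0,T]$ is $O(1)$. Integrating twice, we get
$$|p(t)-\bar p(t/R)|+|q(t)/R-\bar q(t/R)|\lesssim R^{-1/4}.$$
The first two conditions of \eqref{bootstrap} are therefore strict on $[0,T]$. The equality $T=R(\xi^*+\eta)$ is impossible, since $\varsigma_{k'}\bar q_{k'}(\xi^*+\eta)\leq-c\eta$. Hence $T$ is the first positive zero of $q_{k'}$. By \eqref{geometry}, we have $|T/R-\xi^*|\leq\eta$, $|\dot q_{k'}(T)|\geq c$, and then $T/R=\bar\xi+O(R^{-1/4})$. Now that $q_{k'}(T)=0$, we also have $\omega_l\lesssim1+d_l$, and \eqref{actions} gives $\omega_lJ_l=n_l|q_l|+O(R^{-1/4})$. This proves item (1).

\step{4}{The next crossing} For $l\neq k'$, we have $d_l(T)\gtrsim R$, so that $\tilde n_l=n_l(1+O(R^{-1/4}))$ by \eqref{actions}. For $l=k'$, we apply Lemma \ref{lemmaweber}, item (3), backwards from the time $T$, and then \eqref{actions} at the time $T-\ell$:
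$$\tilde n_{k'}=J_{k'}(T-\ell)\big(1+O(R^{-1/4})\big)=n_{k'}\big(1+O(R^{-1/4})\big).$$
By \eqref{state} and $s_k=0$, we have $\theta_l(0)=R^2s_l+O(1)$ for all $l$. Lemma \ref{lemmapolar}, item (1), \eqref{distance} and \eqref{trajectory} give
$$\theta_l(T)=\theta_l(0)+\int_0^T\varsigma_lq_l\,dt+O(\log R)=R^2\big(\bar s_l+O(R^{-1/4})\big).$$
Thus \eqref{outexact} and \eqref{outaveraged} differ by $O(R^{-1/4})$. Finally, the state \eqref{state} depends continuously on $\mathsf x$. So does $T$, because $q_{k'}$ is strictly monotone on $[R(\xi^*-\eta),T]$ and $\dot q_{k'}(T)\neq0$. This proves item (2).
\end{proof}

\section{The final-value problem and the growth of the norms}
\label{sectionfinal}

We now glue infinitely many arcs into a solution of \eqref{reduced} which is asymptotic to the profile (Proposition \ref{propshadow}). We then compute the distribution of its energy in frequency (Lemma \ref{lemmaspectral}), from which the theorems follow.

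\subsection{The linear problem}

The linearized matching equations need not be stable or hyperbolic. It suffices to choose a decay rate which avoids their finitely many Floquet exponents. For a sequence $h=(h_j)_{j\geq j_0}$, we write $\|h\|_\delta:=\sup_{j\geq j_0}\tau_j^\delta|h_j|$.

\begin{lemma}[A right inverse]
\label{lemmalinear}
There are $\delta\in(\frac15,\frac14)$ and $C_1>0$ with the following property. For every $j_0\in P\Z$, there is a linear map $\mathcal J$ which sends sequences $f_j\in\mathcal Z_{j+1}$, $g_j\in\R$ of finite norm to a solution $h_j=(\zeta_j,\upsilon_j)\in\mathcal Z_j\times\R$ of
\begin{equation}
\label{linear}
\zeta_{j+1}-d\Psi_j(\mathsf x_j^*)h_j=f_j,\qquad d\Sigma_j(\mathsf x_j^*)h_j=g_j,\qquad j\geq j_0,
\end{equation}
with $\|h\|_\delta\leq C_1(\|f\|_\delta+\|g\|_\delta)$. On bounded sets, $\mathcal J$ is continuous for termwise convergence.
\end{lemma}

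\begin{proof}
By Lemma \ref{lemmaaveraged}, the second equation determines $\upsilon_j$ as a linear function of $(\zeta_j,g_j)$, with $P$-periodic coefficients. We insert it into the first equation, and we iterate over one period. This gives
$$\zeta_{(N+1)P}=M\zeta_{NP}+\varphi_N,\qquad N\geq N_0:=j_0/P.$$
Here $M$ is a fixed endomorphism of $\mathcal Z_0$, and $\varphi_N$ is a fixed linear function of the terms $(f_j,g_j)$ with $NP\leq j<(N+1)P$. We choose $\delta\in(\frac15,\frac14)$ such that $M$ has no eigenvalue of modulus $\lambda^{-\delta}$. Let $\Pi_<$ and $\Pi_>$ be the real spectral projections associated with the eigenvalues of modulus smaller and larger than $\lambda^{-\delta}$. The map $M$ is invertible on the range of $\Pi_>$, and there is $\epsilon>0$ such that
$$\|M^N\Pi_<\|\lesssim\lambda^{-(\delta+\epsilon)N},\qquad\|M^{-N}\Pi_>\|\lesssim\lambda^{(\delta-\epsilon)N},\qquad N\geq0.$$
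We solve forwards on the range of $\Pi_<$, and from infinity on the range of $\Pi_>$:
$$\zeta_{NP}:=\sum_{N_0\leq N'<N}M^{N-1-N'}\Pi_<\varphi_{N'}-\sum_{N'\geq N}M^{N-1-N'}\Pi_>\varphi_{N'}.$$
Since $\tau_{NP}=\lambda^N\tau_0$, the general term is $O(\lambda^{-\delta N-\epsilon|N-N'|})(\|f\|_\delta+\|g\|_\delta)$. The other terms of $h$ are recovered from \eqref{linear} in at most $P$ steps. This proves the bound, and the continuity follows by dominated convergence.
\end{proof}

\subsection{Solutions asymptotic to a profile}

\begin{proposition}[Final-value problem]
\label{propshadow}
For every profile, there is a solution of \eqref{reduced}, defined for large $t$, such that
\begin{equation}
\label{shadow}
\frac{|q-q^*|}t+|p-p^*|+\sum_l\Big|\frac12\big(\dot y_l^2+q_l^2y_l^2\big)-e^*_l\Big|\lesssim t^{-1/5},\qquad|y|^2\lesssim t^{-1}.
\end{equation}
Moreover, there are times $t_j=\tau_j(1+o(1))$ at which $q_{\iota(j)}=0$ and $y_{\iota(j)}^2+\dot y_{\iota(j)}^2\lesssim t_j^{-1}$.
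\end{proposition}

\begin{proof}
\step{1}{The matching equations} Let $K_j$ be the integer part of $\tau_{j+1}^2\Sigma_j(\mathsf x_j^*)/(2\pi)$. We look for points $\mathsf x_j=(z_j,u_j)\in\mathcal B_j$, $j\geq j_0$, such that
\begin{equation}
\label{matching}
z_{j+1}=\tilde\Psi_j(\mathsf x_j),\qquad\tau_{j+1}^2\tilde\Sigma_j(\mathsf x_j)=\vartheta_{j+1}(\mathsf x_{j+1})+2\pi K_j.
\end{equation}
These equations imply that the arc issued from $\mathsf x_j$ ends at the state associated with $\mathsf x_{j+1}$. To see this, compare \eqref{outexact} with \eqref{state} at the index $j+1$. The first equation identifies the time, $q$, $p$, and the pair $(J_l,\theta_l)$ for $l\neq k'$. The second one identifies $\theta_{k'}$ modulo $2\pi$. The first one also identifies the product $J_{k'}L_-(\theta_{k'},|\dot q_{k'}|)$, and therefore $J_{k'}$. Hence the arcs given by a solution of \eqref{matching} form a solution of \eqref{reduced}.

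\step{2}{The fixed point} With $\mathsf x_j=\mathsf x_j^*+h_j$, the system \eqref{matching} is \eqref{linear} with
\begin{align*}
f_j(h)&:=\tilde\Psi_j(\mathsf x_j)-z_{j+1}^*-d\Psi_j(\mathsf x_j^*)h_j,\\
g_j(h)&:=d\Sigma_j(\mathsf x_j^*)h_j-\tilde\Sigma_j(\mathsf x_j)+\tau_{j+1}^{-2}\big(\vartheta_{j+1}(\mathsf x_{j+1})+2\pi K_j\big).
\end{align*}
The functions $\vartheta_j$ are uniformly bounded, so that the last term of $g_j$ equals $\Sigma_j(\mathsf x_j^*)+O(\tau_j^{-2})$. By Lemma \ref{lemmaaveraged} and Proposition \ref{proparc}, item (2), $f_j$ and $g_j$ are continuous functions of $(h_j,h_{j+1})$, and
$$|f_j(h)|+|g_j(h)|\leq C_2\big(\tau_j^{-1/4}+|h_j|^2\big).$$
The set $\mathcal K:=\{h:\|h\|_\delta\leq1\}$ is convex, and it is compact in the product topology. For large $j_0\in P\Z$, its elements satisfy $\mathsf x_j^*+h_j\in\mathcal B_j$ and, by Lemma \ref{lemmalinear},
$$\big\|\mathcal J\big(f(h),g(h)\big)\big\|_\delta\leq2C_1C_2\big(\tau_{j_0}^{\delta-1/4}+\tau_{j_0}^{-\delta}\big)\leq1.$$
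Thus $h\mapsto\mathcal J(f(h),g(h))$ is a continuous map of $\mathcal K$ into itself. By the Schauder--Tychonoff theorem, it has a fixed point, which solves \eqref{matching}.

\step{3}{Asymptotics} The $j$-th arc starts at a time $t_j=\tau_j(1+O(\tau_j^{-\delta}))$. In particular, the solution is defined on a half-line. The polynomials \eqref{averaged} and the vectors $\nu^+$ associated with $\mathsf x_j$ and with $\mathsf x_j^*$ differ by $O(\tau_j^{-\delta})$. The first bound of \eqref{shadow} then follows on $[t_j,t_{j+1}]$ from \eqref{trajectory} and \eqref{onprofile}, from the Lipschitz continuity of $q^*/t$, $p^*$ and $e^*_l$ in $\log t$, and from the identity
$$\frac12\big(\dot y_l^2+q_l^2y_l^2\big)=\omega_lJ_l-\frac12y_l^2.$$
The other bounds follow from $J_l\lesssim t^{-1}$ and \eqref{polar}.
\end{proof}

\subsection{Distribution of the energy in frequency}

An invariant scalar product on $\su(r+1)$ has the form $-2c_0\operatorname{tr}(XY)$ with $c_0>0$. For this product, $|X_l|^2=c_0$, and the Gram matrix of the $H_l$ is $c_0\Gamma$. We denote by $(\cdot\,|\,\cdot)$ the corresponding scalar product of $L^2$.

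\begin{lemma}[Spectral distribution]
\label{lemmaspectral}
In cases {\rm (1)} and {\rm (2)} of Lemma \ref{lemmareduction}, consider a solution which satisfies \eqref{shadow}. For every continuous function $\chi:[0,+\infty)\to\R$, as $t\to+\infty$,
\begin{equation}
\label{spectral}
\Big(\chi\Big(\frac{\la D_A\ra}t\Big)F\,\Big|\,F\Big)=c_0\,\chi(0)\,p^*\cdot\Gamma p^*+2c_0\sum_{l=1}^re_l^*\,\chi\Big(\frac{|q_l^*|}t\Big)+o(1).
\end{equation}
In particular, \eqref{growth} holds with
\begin{equation}
\label{defPhi}
\Phi_\sigma(t)^2=2c_0\sum_{l=1}^re_l^*(t)\Big|\frac{q_l^*(t)}t\Big|^{2\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
The constant functions with values in $\su(r+1)$ form a finite-dimensional subspace which is invariant under $\la D_A\ra^2$, and which contains the components of $F$. On this subspace, since $|y|\lesssim1$,
$$t^{-2}\la D_A\ra^2=B(t)+O(t^{-2}),\qquad B(t):=-t^{-2}(\ad A_1)^2.$$
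The matrices $B(t)$ are symmetric, nonnegative and bounded. By the Weierstrass theorem, the map $B\mapsto\chi(\sqrt B)$ is uniformly continuous on bounded sets of such matrices. Since $|F|$ is constant, we may replace $\chi(\la D_A\ra/t)$ by $\chi(\sqrt{B(t)})$, with an error $o(1)$.

The component $F_{01}=\sum_lp_lH_l$ belongs to the kernel of $B(t)$, and $|F_{01}|^2=c_0\,p\cdot\Gamma p$. By \eqref{brackets}, the components $F_{0,l+1}=\dot y_lX_l$ and $F_{1,l+1}=y_l[A_1,X_l]$ belong to the eigenspace of the eigenvalue $q_l^2/t^2$. Their squared norms are $c_0\dot y_l^2$ and $c_0q_l^2y_l^2$. The only other nonzero component is $F_{23}=O(|y|^2)$, when $r=2$. Now \eqref{spectral} follows from \eqref{shadow}, and the choice $\chi(s)=s^{2\sigma}$ gives \eqref{growth}.
\end{proof}

\subsection{Proofs of the existence results}

\begin{proof}[Proof of Theorems \ref{thmmain} and \ref{thmsu}]
\step{1}{Subalgebras} The algebra $[\g,\g]$ is compact and semisimple, and each of its roots provides a copy of $\su(2)$. If its rank is at least two, two simple roots generate a compact subalgebra of type $A_1\times A_1$, $A_2$, $B_2$ or $G_2$. The long roots of $B_2$ and of $G_2$ generate subalgebras of type $A_1\times A_1$ and $A_2$, respectively. Hence $\g$ then contains $\su(2)\oplus\su(2)$ or $\su(3)$. A solution with values in a subalgebra is a solution with values in $\g$, and it has the same norms \eqref{covnorm}. It is therefore enough to treat $\su(2)$, $\su(3)$ and $\su(2)\oplus\su(2)$, with an arbitrary invariant scalar product.

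\step{2}{The algebras $\su(2)$ and $\su(3)$} We apply Proposition \ref{propshadow} to the profiles of Lemma \ref{lemmaprofiles}, with $v=1$ and $\mu=4$ when $r=1$. By Lemma \ref{lemmareduction}, we obtain a global solution of \eqref{ym}. It is real analytic, because \eqref{mechanics} is a polynomial system. Lemma \ref{lemmaspectral} gives \eqref{growth}. By \eqref{defe} and \eqref{defPhi}, $\Phi_\sigma(t)=0$ if and only if $q^*(t)=0$. For $r=1$, this happens exactly at the times $4^j$. For $r=2$, it never happens, since $q_1^*$ and $q_2^*$ have no common zero by (P1).

\step{3}{Scaling} The system \eqref{mechanics} is invariant under $A\mapsto A^\eps$, where $A^\eps(t):=\eps A(\eps t)$ and $\eps>0$. This transformation multiplies the energy by $\eps^4$, and the data $(A(0),\dot A(0))$ by $(\eps,\eps^2)$. The rescaled solution satisfies \eqref{shadow} with the profile $\eps q^*(\eps t)$. Hence it satisfies \eqref{growth} with the function $\eps^{2+2\sigma}\Phi_\sigma(\eps t)$. This gives all the energies, together with item (1).

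\step{4}{The algebra $\su(2)\oplus\su(2)$} Let $A$ be the $\su(2)$ solution of Step 2. The pair $(A(t),2A(2t))$ solves \eqref{mechanics} in $\su(2)\oplus\su(2)$. The two simple factors are orthogonal ideals, so that the squares of the norms \eqref{covnorm} add up. The first factor contributes a function $\Phi_\sigma^2$ which only vanishes at the times $4^j$, and the second one a function which only vanishes at the times $\frac124^j$. Their sum is positive. We rescale as in Step 3 to reach every energy. This proves Theorem \ref{thmmain}.

Finally, a positive continuous function which is invariant under $t\mapsto\lambda t$ is bounded above and below by positive constants. Since $\|F(t)\|_{H^\sigma_A}$ is continuous and at least $\sqrt{2\En}$, Theorem \ref{thmsu} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corgauge}]
Since \eqref{covnorm} is gauge invariant, it is enough to show that, at a fixed time, every smooth connection of energy $\En$ satisfies
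\begin{equation}
\label{compare}
\|F\|_{H^\sigma_A}\lesssim1+\|A\|_{H^{1+\sigma}}+\|F\|_{H^\sigma},
\end{equation}
where $A$ stands for the spatial components. Let $\Lambda:=1+\min(\|A\|_{L^\infty},\|A\|_{L^6}^2)$. By the H\"older and Sobolev inequalities,
$$\|[A_a,f]\|_{L^2}\lesssim\min\Big(\|A\|_{L^\infty}\|f\|_{L^2},\ \|A\|_{L^6}\|f\|_{L^2}^{\frac12}\|f\|_{H^1}^{\frac12}\Big)\lesssim\|\nabla f\|_{L^2}+\Lambda\|f\|_{L^2}.$$
Thus $\la D_A\ra^2\leq C(\Lambda^2-\Delta)$ in the sense of quadratic forms. By the L\"owner--Heinz inequality, we may raise both sides to the power $\sigma\leq1$, which gives $\|F\|_{H^\sigma_A}\lesssim\|F\|_{H^\sigma}+\Lambda^\sigma\sqrt{\En}$. Finally, $\Lambda^\sigma\lesssim1+\|A\|_{H^{1+\sigma}}$. This follows from $H^1\subset L^6$ if $\sigma\leq\frac12$, and from $H^{1+\sigma}\subset L^\infty$ if $\sigma>\frac12$. This proves \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtransfer}]
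We work in a copy of $\su(2)$ in $\g$. We apply Proposition \ref{propshadow} to the profile of Lemma \ref{lemmaprofiles}, item (1), with $\mu=4$ and $c_0v^2=2\En$. By \eqref{spectral} with $\chi=1$, the solution has the energy $\En$. At the times $t_j':=\frac12(\tau_j+\tau_{j+1})$, the right hand side of \eqref{spectral} is $2\En\chi(\gamma_0)+o(1)$, with $\gamma_0:=\frac3{10}v$. The choice $\chi(s)=|s-\gamma_0|/\eta$ proves item (1). At the times $t_j$ of Proposition \ref{propshadow}, we have $A_1=0$ and $A_2\to0$. Hence $\la D_A\ra$ tends to the identity on the constant functions, which proves item (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmkg}, item (1)]
Let $v:=(2\En-V(0))^{1/2}$. We apply Proposition \ref{propshadow} to a profile of Lemma \ref{lemmaprofiles}, item (1), in case (3) of Lemma \ref{lemmareduction}. The energy of the solution is
$$\frac12\big(p^2+\dot y^2+q^2y^2+V(y^2)\big).$$
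It is constant, and it tends to $\frac12(v^2+V(0))=\En$ by \eqref{shadow}. Since $D_0\phi=\dot y$, $D_1\phi=iqy$, and $\la D_A\ra=\la q\ra$ on the constant functions,
$$t^{-2\sigma}\|\mathbf D\phi\|_{H^\sigma_A}^2=t^{-2\sigma}\la q\ra^{2\sigma}(\dot y^2+q^2y^2)=2e^*\Big|\frac{q^*}t\Big|^{2\sigma}+o(1).$$
This is the required asymptotic formula, with $\Phi_\sigma$ given by \eqref{defPhi} for $c_0=1$. To obtain the stated data, we move the origin of time to one of the times $t_j$ of Proposition \ref{propshadow}, with $j$ large. The asymptotic formula is not affected, because $\Phi_\sigma$ is a bounded and uniformly continuous function of $\log t$.
\end{proof}

\section{Optimality of the rate on the circle}
\label{sectionupper}

In one space dimension, the Gauss law gains one derivative for the electric field. In particular this field is bounded, so that the frequency of a charged wave increases at most linearly in time. The proof below expresses this fact through energy estimates.

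\begin{proof}[Proof of Theorem \ref{thmmkg}, item (2)]
The constants may depend on the solution. We write $D:=D_1$, $E:=F_{01}$, and
$$\psi_\pm:=(D_0\pm D)\phi,\qquad\mathcal N_k(t):=\|D^k\psi_+(t)\|_{L^2}+\|D^k\psi_-(t)\|_{L^2}.$$
Since $[D_0,D]=iE$, the equations \eqref{mkg} give
\begin{equation}
\label{transport}
(D_0\mp D)\psi_\pm=\big(-V'(|\phi|^2)\pm iE\big)\phi,\qquad\pa_xE=-\frac12\Im\big(\overline\phi\,(\psi_++\psi_-)\big).
\end{equation}
We prove by induction that $\mathcal N_k\lesssim\la t\ra^k$ for every integer $k\geq0$.

\step{1}{Consequences of the energy} The energy bounds $\mathcal N_0$, $\|E\|_{L^2}$ and $\int V(|\phi|^2)$. Since $V\to+\infty$, it also bounds $\min_x|\phi|$. The diamagnetic inequality $\big|\pa_x|f|\big|\leq|Df|$ then gives $\|\phi\|_{L^\infty}\lesssim1$. It also gives $\|f\|_{L^\infty}\lesssim\|f\|_{L^2}+\|Df\|_{L^2}$ for every smooth $f$.

\step{2}{Bounds on the factors} Let $k\geq1$, and assume that $\mathcal N_a\lesssim\la t\ra^a$ for $a\leq k-1$. We claim that
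\begin{equation}
\label{factors}
\begin{aligned}
\|D^a\phi\|_{L^2}+\|\pa_x^aE\|_{L^2}&\lesssim\la t\ra^{a-1},&&1\leq a\leq k,\\
\|D^a\phi\|_{L^\infty}+\|\pa_x^aE\|_{L^\infty}&\lesssim\la t\ra^{a},&&0\leq a\leq k-1.
\end{aligned}
\end{equation}
The bounds on $\phi$ follow from $2D\phi=\psi_+-\psi_-$ and from Step 1. By \eqref{transport} and the rule $\pa_x(\overline fg)=\overline{Df}g+\overline fDg$, the function $\pa_x^aE$ is a linear combination of the terms $\Im(\overline{D^b\phi}\,D^{a-1-b}\psi_\pm)$, $0\leq b\leq a-1$. We estimate the first factor in $L^\infty$ and the second one in $L^2$. This gives the $L^2$ bounds on $E$, and the $L^\infty$ bounds follow by the Sobolev embedding.

\step{3}{The energy estimate} Commuting $D^k$ with \eqref{transport}, we get
$$(D_0\mp D)D^k\psi_\pm=D^k\Big(\big(-V'(|\phi|^2)\pm iE\big)\phi\Big)+i\sum_{b=0}^{k-1}D^b\big(E\,D^{k-1-b}\psi_\pm\big).$$
The sum is a linear combination of the products $\pa_x^aE\,D^{k-1-a}\psi_\pm$, $0\leq a\leq k-1$, which are $O(\la t\ra^{k-1})$ in $L^2$. The first term is a sum of products of factors $D^a\phi$, $\overline{D^a\phi}$ and $\pa_x^aE$, with bounded coefficients and with $k$ derivatives in total. In each product, we estimate one factor of highest order in $L^2$. The other factors have at most $k-1$ derivatives, and we estimate them in $L^\infty$. By \eqref{factors}, the result is again $O(\la t\ra^{k-1})$. Since $\frac d{dt}\|f\|_{L^2}^2=2\Re\int\overline f\,(D_0\mp D)f$, integration in time gives $\mathcal N_k\lesssim\la t\ra^k$.

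\step{4}{Real exponents} We have shown that $\|\mathbf D\phi\|_{H^k_A}\lesssim\la t\ra^k$ for every integer $k\geq0$. For $0<\sigma<k$, the spectral theorem and the H\"older inequality give
$$\|\mathbf D\phi\|_{H^\sigma_A}\leq\|\mathbf D\phi\|_{L^2}^{1-\frac\sigma k}\,\|\mathbf D\phi\|_{H^k_A}^{\frac\sigma k}\lesssim\la t\ra^\sigma,$$
which is the desired bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} S. Aubry and G. Abramovici, {\it Chaotic trajectories in the standard map. The concept of anti-integrability}, Phys. D 43 (1990), 199--219.

\bibitem{Bo96} J. Bourgain, {\it On the growth in time of higher Sobolev norms of smooth solutions of Hamiltonian PDE}, Internat. Math. Res. Notices (1996), no. 6, 277--304.

\bibitem{Bo00} J. Bourgain, {\it Problems in Hamiltonian PDE's}, Geom. Funct. Anal., Special Volume, Part I (2000), 32--56.

\bibitem{Ch1} X. Chen, {\it Infinite cascades for the defocusing cubic half-wave equation on the torus}, arXiv:2609.24930.

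\bibitem{Ch2} X. Chen, {\it Infinite cascades for the defocusing cubic nonlinear Schr\"odinger equation on the square torus}, arXiv:2611.24906.

\bibitem{Ch3} X. Chen, {\it A note on the sharp growth of Sobolev norms for the defocusing cubic NLS on the square torus}, arXiv:2612.24938.

\bibitem{ChSh} B. V. Chirikov and D. L. Shepelyansky, {\it Stochastic oscillations of classical Yang--Mills fields}, JETP Lett. 34 (1981), 163--166.

\bibitem{CS} P. T. Chru\'sciel and J. Shatah, {\it Global existence of solutions of the Yang--Mills equations on globally hyperbolic four dimensional Lorentzian manifolds}, Asian J. Math. 1 (1997), 530--548.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, {\it Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010), 39--113.

\bibitem{EM} D. M. Eardley and V. Moncrief, {\it The global existence of Yang--Mills--Higgs fields in 4-dimensional Minkowski space, I and II}, Comm. Math. Phys. 83 (1982), 171--191 and 193--212.

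\bibitem{GG} P. G\'erard and S. Grellier, {\it The cubic Szeg\H{o} equation and Hankel operators}, Ast\'erisque 389 (2017).

\bibitem{GK} M. Guardia and V. Kaloshin, {\it Growth of Sobolev norms in the cubic defocusing nonlinear Schr\"odinger equation}, J. Eur. Math. Soc. 17 (2015), 71--149; erratum, ibid. 19 (2017), 601--602.

\bibitem{Ha} Z. Hani, {\it Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations}, Arch. Ration. Mech. Anal. 211 (2014), 929--964.

\bibitem{HPTV} Z. Hani, B. Pausader, N. Tzvetkov and N. Visciglia, {\it Modified scattering for the cubic Schr\"odinger equation on product spaces and applications}, Forum Math. Pi 3 (2015), e4.

\bibitem{KM} S. Klainerman and M. Machedon, {\it Finite energy solutions of the Yang--Mills equations in $\R^{3+1}$}, Ann. of Math. 142 (1995), 39--119.

\bibitem{KLLMMS} L. Kofman, A. Linde, X. Liu, A. Maloney, L. McAllister and E. Silverstein, {\it Beauty is attractive: moduli trapping at enhanced symmetry points}, J. High Energy Phys. (2004), no. 5, 030; arXiv:hep-th/0403001.

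\bibitem{KLS} L. Kofman, A. Linde and A. A. Starobinsky, {\it Towards the theory of reheating after inflation}, Phys. Rev. D 56 (1997), 3258--3295.

\bibitem{KuMo} A. Kurkela and G. D. Moore, {\it UV cascade in classical Yang--Mills theory}, Phys. Rev. D 86 (2012), 056008.

\bibitem{MST} S. G. Matinyan, G. K. Savvidy and N. G. Ter-Arutyunyan-Savvidy, {\it Classical Yang--Mills mechanics. Nonlinear color oscillations}, Sov. Phys. JETP 53 (1981), 421--425.

\bibitem{Me} F. Merle, {\it Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity}, Comm. Math. Phys. 129 (1990), 223--240.

\bibitem{Mo} J. Moser, {\it Stable and random motions in dynamical systems}, Annals of Mathematics Studies 77, Princeton University Press, 1973.

\bibitem{DLMF} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), {\it NIST handbook of mathematical functions}, Cambridge University Press, 2010.

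\bibitem{St} G. Staffilani, {\it On the growth of high Sobolev norms of solutions for KdV and Schr\"odinger equations}, Duke Math. J. 86 (1997), 109--142.

\end{thebibliography}

\end{document}
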